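\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Xb}{\mathbb{X}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Strong pseudoconvexity and the parallelogram law]{Strong pseudoconvexity, the squeezing function, and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

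\begin{abstract}
Zimmer proved that a bounded convex domain with $C^{2,\alpha}$ boundary is strongly pseudoconvex if its squeezing function, or any of a large class of other invariants, is close enough near the boundary to its value on the ball. We give a short proof. The main step applies the parallelogram law to the derivatives of two analytic disks. For the squeezing function the argument uses no rescaling, no geodesics, and no limit domains, and it gives an explicit gap which does not depend on the dimension. The same estimate yields Zimmer's theorems on convex domains biholomorphic to strongly pseudoconvex domains, and one compactness argument then yields his theorems on general invariants and on curvature.
\end{abstract}

\maketitle

\section{Introduction}

Strong pseudoconvexity is a condition on the boundary of a domain, so it is not clear that it can be detected from the inside. Zimmer~\cite{Z2} showed that it can for convex domains with $C^{2,\alpha}$ boundary: such a domain is strongly pseudoconvex once its complex geometry near the boundary is close enough to that of the unit ball $\Bb_d\subset\Cb^d$. His proof rescales the domain at carefully chosen scales, passes to a limit biholomorphic to the ball, and reads off the shape of that limit from the rate at which geodesics converge in complex hyperbolic space. This suggests the following question.

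\begin{question}
How much of the geometry of the ball is needed to force strong pseudoconvexity?
\end{question}

We will show that one property is enough: the Kobayashi metric of the ball is Hermitian. Let $k_\Omega$ denote the infinitesimal Kobayashi metric of a domain $\Omega$. By a \emph{Hermitian norm} we mean the norm of a Hermitian inner product on $\Cb^d$.

\begin{definition}
Suppose $\Omega \subset \Cb^d$ is biholomorphic to a bounded domain. The \emph{roundness} $\rho_\Omega(z)$ at $z\in\Omega$ is the supremum of the numbers $a\in[0,1]$ for which some Hermitian norm $N$ satisfies
\[
a\,k_\Omega(z;v)\le N(v)\le k_\Omega(z;v)\qquad\text{for all } v\in\Cb^d.
\]
\end{definition}

Roundness is a biholomorphic invariant. Throughout the paper $d\geq 2$ and $0<\alpha\le 1$; a larger H\"older exponent can always be replaced by $1$. We write $\nn(\xi)$ for the inward unit normal at a boundary point $\xi$, and we set
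\[
\epsilon_\alpha=3^{-2-4/\alpha}.
\]

\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:main}
Suppose $\Omega\subset\Cb^d$ is convex and biholomorphic to a bounded domain, and $\partial\Omega$ is $C^{2,\alpha}$ near $\xi\in\partial\Omega$. If
\[
\liminf_{r\to0^+}\rho_\Omega(\xi+r\nn(\xi))>1-\epsilon_\alpha,
\]
then $\xi$ is a strongly pseudoconvex point.
\end{theorem}

The idea is as follows. Take any analytic disk centered at depth $\lambda r$ on the normal line, where $\lambda$ is small, and average it with a nearly extremal disk in the normal direction. This gives two disks centered at depth $r$, with derivatives $X+Y$ and $X-Y$. Here $X$ is nearly the derivative of the original disk, and $Y$ is a normal vector of length $1-O(\lambda)$. In a Hermitian norm, the parallelogram law leaves only $O(\sqrt\lambda)$ for the length of $X$. This square root is the tangential exponent $1/2$ of a strongly pseudoconvex boundary.

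\subsection{Domains biholomorphic to strongly pseudoconvex domains}
For $z\in\Omega$ let $\delta_\Omega(z)$ be the Euclidean distance from $z$ to $\partial\Omega$. For $v\neq0$ let $\delta_\Omega(z;v)$ be the distance from $z$ to $\partial\Omega\cap(z+\Cb v)$. Our method gives the following result, which is \cite[Theorems 1.1 and 1.4]{Z2}.

\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:bihol}
Suppose $\Omega\subset\Cb^d$ is a convex domain, possibly unbounded, which is biholomorphic to a bounded strongly pseudoconvex domain with $C^2$ boundary.
\begin{enumerate}
\item If $\partial\Omega$ is $C^{2,\alpha}$, then all of its points are strongly pseudoconvex.
\item If $\partial\Omega$ is $C^1$, $0<\beta<1/2$, and $R>0$, then there is a $C\geq 1$ with
\[
\delta_\Omega(z;v)\le C\delta_\Omega(z)^{\beta}
\]
whenever $z\in\Omega$, $\norm{z}\le R$, and $v\ne0$.
\end{enumerate}
\end{theorem}

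\subsection{The intrinsic complex geometry of a domain}

\subsubsection{The squeezing function}
The \emph{squeezing function} $s_\Omega(z)$ of a bounded domain is the supremum of the numbers $s$ for which there is an injective holomorphic map $f:\Omega\to\Bb_d$ with $f(z)=0$ and $s\Bb_d\subset f(\Omega)$. The Schwarz lemma gives $s_\Omega\le\rho_\Omega$, so Theorem~\ref{thm:main} contains Zimmer's gap theorem \cite[Theorem 1.7]{Z2}.

\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:squeezing}
Suppose $\Omega\subset\Cb^d$ is a bounded convex domain with $C^{2,\alpha}$ boundary and $0<\epsilon<\epsilon_\alpha$. If $s_\Omega\ge1-\epsilon$ off a compact subset of $\Omega$, then $\Omega$ is strongly pseudoconvex.
\end{theorem}

\begin{remark}
In~\cite{Z2} the gap comes from a compactness argument and depends on $d$. We have not tried to optimize $\epsilon_\alpha$. An example of Forn{\ae}ss and Wold~\cite{FW} shows that there is no gap for $C^2$ boundaries.
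\end{remark}

\subsubsection{Other invariants}
Zimmer also proves gap theorems for semicontinuous invariants which recognize the ball, for the curvature of K\"ahler metrics with controlled geometry, and for the curvature of the Bergman metric \cite[Theorems 5.5, 5.6, 1.11, and 1.10]{Z2}. We state these in Section~\ref{sec:general} and deduce them from Theorem~\ref{thm:main}. Only that section uses limits of domains.

\subsection{Earlier work}
The plan of comparing the exponents $1/2$ and $1/(2+\alpha)$ is taken from~\cite{Z2}, and the compactness argument in Section~\ref{sec:general} is a variant of the one in~\cite{Z1,Z2}. What is new here is the way the exponent $1/2$ is obtained, namely Lemma~\ref{lem:key}. No result of~\cite{Z2} is used.

The gap theorem for $C^\infty$ convex domains is in~\cite{Z1}. Bracci, Gaussier, and Zimmer~\cite{BGZ} treat complete K\"ahler metrics with pinched curvature without assuming controlled geometry, using the Ricci flow and rescaling. Biswas, Chatterjee, and Sarkar~\cite{BCS} extend the geodesic method to strongly convex model domains. Qin~\cite{Q} recently removed convexity when the squeezing function tends to $1$ along the normal. His proof uses Bergman kernels and a holomorphic semigroup built from rescaled normal translations, and it does not give a gap. As noted in~\cite{Q}, the bounded case of Theorem~\ref{thm:bihol}(1) goes back to Pinchuk. We do not reprove these extensions of~\cite{Z2}.

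Averaging analytic disks is the standard way to show that Kobayashi balls in a convex domain are convex, see~\cite{JP}. The idea that a Hermitian Kobayashi metric is characteristic of the ball goes back to Wong~\cite{W} and Stanton~\cite{S}.

\subsection{Some notations}
\begin{enumerate}
\item $\langle\cdot,\cdot\rangle$ is the standard Hermitian product on $\Cb^d$, linear in the first variable, and $\norm{\cdot}$ is its norm.
\item $\Db\subset\Cb$ is the unit disk and $\mathcal H=\{\zeta\in\Cb:\Real\zeta>0\}$.
\item $K_\Omega$ is the Kobayashi distance, obtained by integrating $k_\Omega$.
\end{enumerate}

\section{The parallelogram law and the shape of the boundary}\label{sec:key}

This section proves the estimate behind all of the results above.

\begin{proposition}\label{prop:shape}
Fix $\beta>0$ and $0<\lambda\le1/12$ with $3\sqrt\lambda\le\lambda^\beta$. Suppose $\Omega\subset\Cb^d$ is convex and biholomorphic to a bounded domain, and $\partial\Omega$ is $C^1$ near a compact set $S\subset\partial\Omega$. Suppose also that there is an $r_0>0$ with
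\[
\rho_\Omega(\xi+r\nn(\xi))>1-\lambda\qquad\text{for all }\xi\in S\text{ and }0<r\le r_0.
\]
Then there are $C,r_1>0$ such that
\[
\delta_\Omega(\xi+r\nn(\xi);v)\le Cr^\beta\qquad\text{for all }\xi\in S,\ 0<r\le r_1,\text{ and }v\neq0.
\]
\end{proposition}

We first recall the few properties of the Kobayashi metric that the proof needs.

\subsection{The Kobayashi metric}
By definition, $k_\Omega(z;v)$ is the infimum of $\abs{c}$ over all $c\in\Cb$ and holomorphic $\psi:\Db\to\Omega$ with $\psi(0)=z$ and $c\psi'(0)=v$. The following facts come from the definition and the Schwarz lemma.
\begin{enumerate}
\item[(a)] If $k_\Omega(z;v)<1$, there is a holomorphic $\psi:\Db\to\Omega$ with $\psi(0)=z$ and $\psi'(0)=v$. If such a $\psi$ exists, then $k_\Omega(z;v)\le1$. Also $k_\Omega(z;cv)=\abs{c}k_\Omega(z;v)$ and $k_\Omega(z;v)\le\norm{v}/\delta_\Omega(z;v)$.
\item[(b)] Holomorphic maps do not increase $k$. Moreover $k_{s\Bb_d}(0;v)=\norm{v}/s$, and $k_{\mathcal H}(r;1)=1/(2r)$ for $r>0$.
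\item[(c)] If $f$ maps $\Omega$ biholomorphically onto a domain of diameter $D<\infty$, then $k_\Omega(z;v)\ge\norm{df_zv}/D$. So $k_\Omega(z;v)/\norm{v}$ has a positive lower bound when $z$ ranges over a compact subset of $\Omega$.
\end{enumerate}

\subsection{The proof of Proposition~\ref{prop:shape}}
Put $a=1-\lambda$ and
\[
w(\zeta)=\frac{1+a\zeta}{1-a\zeta}.
\]
Then $w(0)=1$, $w'(0)=2a$, and $w(\overline\Db)$ is a compact subset of $\mathcal H$. Let $F$ be a $C^1$ defining function near $S$, negative in $\Omega$. As $y\to0^+$,
\[
F\big(\xi+yw(\zeta)\nn(\xi)\big)=-y\norm{\nabla F(\xi)}\Real w(\zeta)+o(y)
\]
uniformly for $\xi\in S$ and $\zeta\in\overline\Db$. So we can fix $y>0$ such that
\begin{equation}\label{eq:normal}
\xi+yw(\Db)\nn(\xi)\subset\Omega\qquad\text{for all }\xi\in S.
\end{equation}
Let $r_1=\min\{r_0,\lambda y\}$. Given $\xi\in S$, abbreviate $\nn=\nn(\xi)$ and $p_r=\xi+r\nn$. By convexity $p_r\in\Omega$ for $0<r\le y$.

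\begin{lemma}\label{lem:key}
If $0<r\le r_1$ and $v\in\Cb^d$, then
\[
k_\Omega(p_r;v)\le3\sqrt\lambda\;k_\Omega(p_{\lambda r};v).
\]
\end{lemma}

\begin{proof}
By homogeneity it suffices to assume $k_\Omega(p_{\lambda r};v)<1$ and prove $k_\Omega(p_r;v)\le3\sqrt\lambda$. Choose a holomorphic $\psi:\Db\to\Omega$ with $\psi(0)=p_{\lambda r}$ and $\psi'(0)=v$. Define $t\in(0,1)$ by $r=(1-t)\lambda r+ty$. Then $ar\le ty\le r$, and in particular $t\le r/y\le\lambda$.

By~\eqref{eq:normal} and convexity, the two maps
\[
\zeta\longmapsto(1-t)\psi(\zeta)+t\big(\xi+yw(\pm\zeta)\nn\big)
\]
send $\Db$ into $\Omega$. Both send $0$ to $p_r$, and their derivatives at $0$ are $X\pm Y$, where
\[
X=(1-t)v\qquad\text{and}\qquad Y=2aty\,\nn.
\]
Hence $k_\Omega(p_r;X\pm Y)\le1$. Since $\rho_\Omega(p_r)>a$, there is a Hermitian norm $N$ with $a\,k_\Omega(p_r;\cdot)\le N\le k_\Omega(p_r;\cdot)$. The parallelogram law gives
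\begin{equation}\label{eq:par}
N(X)^2+N(Y)^2=\tfrac12\big(N(X+Y)^2+N(X-Y)^2\big)\le1.
\end{equation}

By convexity $z\mapsto\langle z-\xi,\nn\rangle$ maps $\Omega$ into $\mathcal H$, so $k_\Omega(p_r;\nn)\ge1/(2r)$. Therefore
\[
N(Y)\ge a\cdot\frac{2aty}{2r}\ge a^3
\qquad\text{and}\qquad
N(X)\ge a(1-t)k_\Omega(p_r;v)\ge a^2k_\Omega(p_r;v).
\]
Substituting in~\eqref{eq:par} and using $\lambda\le1/12$, we get
\[
k_\Omega(p_r;v)^2\le\frac{1-a^6}{a^4}\le\frac{6\lambda}{1-4\lambda}\le9\lambda.\qedhere
\]
\end{proof}

Now let $v$ be a unit vector. Since $3\sqrt\lambda\le\lambda^\beta$, the lemma shows that $r^\beta k_\Omega(p_r;v)$ does not decrease when $r\in(0,r_1]$ is replaced by $\lambda r$. By (c), this quantity is at least some $c>0$ for $\lambda r_1\le r\le r_1$, uniformly in $\xi\in S$ and $v$. So it is at least $c$ for all $0<r\le r_1$. By (a),
\[
\delta_\Omega(p_r;v)\le\frac{1}{k_\Omega(p_r;v)}\le\frac{r^\beta}{c},
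\]
which proves Proposition~\ref{prop:shape}. \qed

\section{The proofs of Theorems~\ref{thm:main}, \ref{thm:bihol}, and~\ref{thm:squeezing}}\label{sec:proofs}

\subsection{The proof of Theorem~\ref{thm:main}}
Write $\nn=\nn(\xi)$ and $p_r=\xi+r\nn$. Choose $0<\lambda<\epsilon_\alpha$ such that $\rho_\Omega(p_r)>1-\lambda$ for all small $r$. Then $\lambda<1/12$. The inequality $\lambda<\epsilon_\alpha$ is equivalent to $3\sqrt\lambda<\lambda^{1/(2+\alpha)}$, so $3\sqrt\lambda\le\lambda^\beta$ for some $\beta>1/(2+\alpha)$. Proposition~\ref{prop:shape} with $S=\{\xi\}$ gives
\begin{equation}\label{eq:upper}
\delta_\Omega(p_r;v)\le Cr^\beta\qquad\text{for all small }r\text{ and all }v\neq0.
\end{equation}

Let $F$ be a $C^{2,\alpha}$ defining function near $\xi$ with $\nabla F(\xi)=-\nn$, and let $Q$ be its real Hessian at $\xi$, viewed as a quadratic form. By convexity $Q\ge0$ on the real tangent hyperplane. The Levi form at a complex tangent vector $v$ is $\frac14(Q(v)+Q(iv))$.

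Suppose $\xi$ is not strongly pseudoconvex. Then $Q(v)=Q(iv)=0$ for some complex tangent unit vector $v$. Since $Q$ is semidefinite on $\Cb v$, it vanishes there. By Taylor's theorem there is an $A>0$ such that
\[
F(p_r+\zeta v)\le-r+A\big(r^2+r\abs{\zeta}+\abs{\zeta}^{2+\alpha}\big)
\]
for small $r>0$ and small $\zeta\in\Cb$. The right side is negative when $r$ is small and $\abs\zeta^{2+\alpha}\le r/(2A)$. So $\delta_\Omega(p_r;v)\ge(r/2A)^{1/(2+\alpha)}$ for all small $r$. This contradicts~\eqref{eq:upper}. \qed

\subsection{The proof of Theorem~\ref{thm:squeezing}}
Suppose $f:\Omega\to\Bb_d$ is injective and holomorphic, with $f(z)=0$ and $s\Bb_d\subset f(\Omega)$. Then $N(v)=\norm{df_zv}$ is a Hermitian norm. Applying (b) to $f$ and to $f^{-1}|_{s\Bb_d}$ gives $N\le k_\Omega(z;\cdot)\le N/s$. So for every bounded domain
\begin{equation}\label{eq:srho}
s_\Omega\le\rho_\Omega.
\end{equation}
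Under the hypothesis of Theorem~\ref{thm:squeezing}, it follows that Theorem~\ref{thm:main} applies at every boundary point. \qed

\subsection{The proof of Theorem~\ref{thm:bihol}}
The squeezing function of a bounded strongly pseudoconvex domain with $C^2$ boundary tends to $1$ at the boundary~\cite{DFW,DGZ}. By~\eqref{eq:srho} and the invariance of roundness, $\rho_\Omega(z)\to1$ as $z$ leaves the compact subsets of $\Omega$. Part (1) now follows from Theorem~\ref{thm:main}.

For part (2), choose $0<\lambda\le1/12$ with $3\sqrt\lambda\le\lambda^\beta$, which is possible because $\beta<1/2$. Choose a compact set $S\subset\partial\Omega$ containing the nearest boundary points of every $z\in\Omega$ with $\norm z\le R$. Proposition~\ref{prop:shape} applies to $S$ and provides $C$ and $r_1$.

Let $z\in\Omega$ with $\norm z\le R$. Then $z=\xi+\delta_\Omega(z)\nn(\xi)$ for some $\xi\in S$, so the estimate holds if $\delta_\Omega(z)\le r_1$. The points with $\norm z\le R$ and $\delta_\Omega(z)\ge r_1$ form a compact subset of $\Omega$. On this set $\delta_\Omega(z;v)$ is bounded, by (a) and (c), so the estimate holds there after increasing $C$. \qed

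\section{Characterizing strong pseudoconvexity by other invariants}\label{sec:general}

Let $\Xb_d$ be the set of convex domains in $\Cb^d$ containing no complex affine line, and let $\Xb_{d,0}=\{(\Omega,z):\Omega\in\Xb_d,\ z\in\Omega\}$. We say $\Omega_j\to\Omega$ if, for every large $R$, the sets $\overline{\Omega_j}\cap R\overline{\Bb_d}$ converge to $\overline\Omega\cap R\overline{\Bb_d}$ in the Hausdorff distance. Pairs converge when both entries do. A function $f:\Xb_{d,0}\to\Rb$ is \emph{intrinsic} if it takes equal values on biholomorphically equivalent pairs.

\begin{theorem}[see Subsection~\ref{subsec:intrinsic}]\label{thm:intrinsic}
Suppose $f:\Xb_{d,0}\to\Rb$ is intrinsic and $f_0=f(\Bb_d,0)$. Assume one of the following.
\begin{enumerate}
\item $f$ is upper semicontinuous, and every $\Omega\in\Xb_d$ with $f(\Omega,\cdot)\ge f_0$ is biholomorphic to $\Bb_d$.
\item $f$ is continuous, and every $\Omega\in\Xb_d$ with $f(\Omega,\cdot)\equiv f_0$ is biholomorphic to $\Bb_d$.
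\end{enumerate}
Then there is an $\epsilon=\epsilon(d,f,\alpha)>0$ with the following property. A bounded convex domain $\Omega\subset\Cb^d$ with $C^{2,\alpha}$ boundary is strongly pseudoconvex if, off a compact subset, $f(\Omega,\cdot)\ge f_0-\epsilon$ in case (1), or $\abs{f(\Omega,\cdot)-f_0}\le\epsilon$ in case (2).
\end{theorem}

\begin{remark}
In case (2) it then follows that $f(\Omega,z)\to f_0$ as $z\to\partial\Omega$. Indeed, a continuous intrinsic function has this limit at every strongly pseudoconvex point of a bounded convex domain with $C^2$ boundary \cite[Proposition 1.13]{Z1}.
\end{remark}

For $M>1$ and a bounded domain $\Omega$, the class $\Gc_M(\Omega)$ of~\cite{Z1,Z2} consists of the $C^2$ K\"ahler metrics $g$ on $\Omega$ such that, for all $z,z'\in\Omega$ and all constant vectors $u,v,X,Y$,
\begin{gather*}
M^{-1}\sqrt{g_z(v,v)}\le\abs{v}_z\le M\sqrt{g_z(v,v)},\\
\abs{\partial_Xg_z(u,v)}\le M\abs{X}_z\abs{u}_z\abs{v}_z,\qquad
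\abs{\partial_Y\partial_Xg_z(u,v)}\le M\abs{Y}_z\abs{X}_z\abs{u}_z\abs{v}_z,\\
\abs{\partial_Y\partial_Xg_z(u,v)-\partial_Y\partial_Xg_{z'}(u,v)}\le M\abs{Y}_z\abs{X}_z\abs{u}_z\abs{v}_zK_\Omega(z,z').
\end{gather*}
Here $\abs{v}_z=k_\Omega(z;v)$. These conditions are invariant under complex affine maps. Let $H_g$ denote holomorphic sectional curvature, and let $b_\Omega$ denote the Bergman metric.

\begin{theorem}[see Subsection~\ref{subsec:kahler}]\label{thm:kahler}
There are positive numbers $\epsilon=\epsilon(d,\alpha,M)$ and $\epsilon'=\epsilon'(d,\alpha)$ such that a bounded convex domain $\Omega\subset\Cb^d$ with $C^{2,\alpha}$ boundary is strongly pseudoconvex under either of the following conditions.
\begin{enumerate}
\item Some $g\in\Gc_M(\Omega)$ satisfies $\abs{H_g(u)-H_g(v)}\le\epsilon$ for all nonzero $u,v\in T_z\Omega$ and all $z$ off a compact subset.
\item $\abs{H_{b_\Omega}+4/(d+1)}\le\epsilon'$ off a compact subset.
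\end{enumerate}
\end{theorem}

\subsection{A limit which is not a ball}
We use three standard facts about $\Xb_d$.
\begin{enumerate}
\item[(i)] If $\Omega\in\Xb_d$, then $K_\Omega$ is a distance whose closed balls are compact (Barth~\cite{B}).
\item[(ii)] Every sequence in $\Xb_{d,0}$ has a subsequence which converges in $\Xb_{d,0}$ after its terms are moved by suitable complex affine isomorphisms (Frankel~\cite{F}; see \cite[Theorem 2.5]{Z1}).
\item[(iii)] If $\Omega_j\to\Omega$ in $\Xb_d$, then each compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, and $k_{\Omega_j}\to k_\Omega$ and $K_{\Omega_j}\to K_\Omega$ locally uniformly \cite[Section 2]{Z1}.
\end{enumerate}

\begin{lemma}\label{lem:limit}
Suppose $\Omega_j\subset\Cb^d$ are bounded convex domains with $C^{2,\alpha}$ boundary, none of them strongly pseudoconvex, and $E_j\subset\Omega_j$ are compact. After passing to a subsequence, there are complex affine isomorphisms $A_j$ and a domain $\Omega_\infty\in\Xb_d$ such that:
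\begin{enumerate}
\item $A_j\Omega_j\to\Omega_\infty$,
\item each compact subset of $\Omega_\infty$ lies in $A_j(\Omega_j\setminus E_j)$ for large $j$, and
\item $\Omega_\infty$ is not biholomorphic to $\Bb_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main}, $\rho_{\Omega_j}\le1-\epsilon_\alpha/2$ at points arbitrarily close to $\partial\Omega_j$. By (i) we can choose such a point $z_j$ at Kobayashi distance at least $j$ from $E_j$. By (ii) we may assume $A_j(\Omega_j,z_j)\to(\Omega_\infty,z_\infty)$. By (iii), a compact subset of $\Omega_\infty$ eventually lies in $A_j\Omega_j$ and stays within bounded Kobayashi distance of $A_jz_j$. So it eventually misses $A_jE_j$.

If $\Omega_\infty$ were biholomorphic to $\Bb_d$, then $k_{\Omega_\infty}(z_\infty;\cdot)$ would be a Hermitian norm. By (iii), $k_{A_j\Omega_j}(A_jz_j;\cdot)$ would converge to this norm uniformly on the unit sphere. Then $\rho_{\Omega_j}(z_j)\to1$, contrary to the choice of $z_j$.
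\end{proof}

\subsection{The proof of Theorem~\ref{thm:intrinsic}}\label{subsec:intrinsic}
Case (2) follows from case (1) applied to $-\abs{f-f_0}$. If case (1) fails, there are $\Omega_j$ and $E_j$ as in Lemma~\ref{lem:limit} with $f(\Omega_j,\cdot)\ge f_0-1/j$ off $E_j$. Apply the lemma. For every $z\in\Omega_\infty$,
\[
f(\Omega_\infty,z)\ge\limsup_{j\to\infty}f(A_j\Omega_j,z)=\limsup_{j\to\infty}f(\Omega_j,A_j^{-1}z)\ge f_0.
\]
So $\Omega_\infty$ is biholomorphic to $\Bb_d$, a contradiction. \qed

\subsection{The proof of Theorem~\ref{thm:kahler}}\label{subsec:kahler}
There is an $M_0=M_0(d)$ such that $b_\Omega\in\Gc_{M_0}(\Omega)$ for every bounded convex domain $\Omega\subset\Cb^d$ \cite[Proposition 9.1]{Z1}. So (2) follows from (1), with $\epsilon'=\epsilon(d,\alpha,M_0)/2$.

If (1) fails, there are $\Omega_j$ and $E_j$ as in Lemma~\ref{lem:limit}, and metrics $g_j\in\Gc_M(\Omega_j)$ such that $H_{g_j}$ varies by at most $1/j$ on each tangent space off $E_j$. Apply the lemma and push $g_j$ forward by $A_j$. On each closed Euclidean ball in $\Omega_\infty$, the Kobayashi metric and distance of $A_j\Omega_j$ are eventually at most a fixed multiple of the Euclidean ones. So the coefficients of the metrics are locally bounded in $C^{2,1}$. By Arzel\`a--Ascoli, a subsequence converges in $C^2_{\rm loc}$. The limit $g$ satisfies $\sqrt{g}\ge k_{\Omega_\infty}/M$, so by (i) it is a complete K\"ahler metric on $\Omega_\infty$, of class $C^{2,1}_{\rm loc}$. At each point $H_g$ is independent of the direction.

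The rest is classical. Let $\omega$ be the K\"ahler form of $g$. Since $H_g$ determines the curvature tensor, the Ricci form equals $c\,\omega$, where the function $c$ is a fixed nonzero multiple of $H_g$. The Ricci form is $-i\partial\bar\partial\log\det (g_{k\bar l})$, so it is closed as a current and $dc\wedge\omega=0$. In complex dimension at least two this forces $c$ to be constant. Thus $g$ is a $C^2$ Einstein metric, and it is therefore smooth in holomorphic coordinates, which are harmonic~\cite{DK}.

A complete simply connected K\"ahler manifold with constant holomorphic sectional curvature is biholomorphic to projective space, to $\Cb^d$, or to $\Bb_d$ \cite[Chapter IX, Section 7]{KN}. The first two are excluded by (i). So $\Omega_\infty$ is biholomorphic to $\Bb_d$, a contradiction. \qed

\end{document}
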